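\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Triangulations of Simply Connected $4$-Manifolds\\ with Fewer than $2\beta_2$ Pentachora}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spreer and Tobin triangulated every connected sum of $\CP^2$ and $S^2\times S^2$ with $2\beta_2+2$ pentachora. They, and independently Burke, conjectured that no simply connected $4$-manifold has a smaller triangulation. We disprove this, even up to an additive constant: every such sum, with its standard PL structure, can be triangulated with at most $2\beta_2-\frac1{11}\min(b^+,b^-)+6$ pentachora. We also disprove the conjectured vertex bound $f_0\le f_4/2+4$, and show that at least $\frac32\beta_2-\frac54$ pentachora are always needed.
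\end{abstract}

\section{Introduction}

The \emph{complexity} $c(M)$ of a closed piecewise linear (PL) manifold $M$ is the least number of top-dimensional simplices in a generalised triangulation of $M$, where faces of one simplex may be glued to each other. For surfaces it is governed by the Euler characteristic. In dimension three it is known for some infinite families, such as certain lens spaces \cite{JRT}.

In dimension four, the census of \cite{BBS} covers orientable manifolds with up to six pentachora, and infinite families of minimal triangulations are known in the narrower setting of crystallisations \cite{BS}. Call $M$ a \emph{standard sum} if it is a possibly empty connected sum of copies of $\CP^2$, $\overline{\CP^2}$ and $S^2\times S^2$ with their standard PL structures. Spreer and Tobin \cite{ST} proved that every standard sum satisfies $c(M)\le2\beta_2(M)+2$. This was expected to be optimal.

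\begin{conjecture}[Spreer--Tobin {\cite[Conjecture 1.2]{ST}}, Burke \cite{Bu}]\label{conj:c}
Every closed simply connected PL $4$-manifold satisfies $c(M)\ge2\beta_2(M)+2$.
\end{conjecture}

The weaker bound $c(M)\ge 2\beta_2(M)$ was shown in \cite{STv} to follow from the four-dimensional case of a conjecture on vertex numbers.

\begin{conjecture}[Spreer--Tobin \cite{STv}]\label{conj:v}
A triangulation of a closed connected $4$-manifold with $f_4$ pentachora has at most $f_4/2+4$ vertices.
\end{conjecture}

We show that both conjectures are false, as is the weaker bound. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $j\ge0$ and let $M'$ be a standard sum. Then
\[M=M'\,\#\,\bigl(\#^{44j+16}S^2\times S^2\bigr)\]
can be triangulated with $2\beta_2(M)-4j$ pentachora.
\end{theorem}

Let $b^+$ and $b^-$ be the positive and negative indices of the intersection form.

\begin{corollary}\label{cor:main}
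Every standard sum satisfies
\[c(M)\le2\beta_2(M)-\tfrac1{11}\min(b^+,b^-)+6.\]
In particular, $c(M)\le\frac{43}{22}\beta_2(M)+6$ if $M$ has signature zero.
\end{corollary}

Our smallest counterexamples are as follows.

\begin{theorem}\label{thm:small}
\textup{(a)} There is a PL $4$-manifold homeomorphic to $\#^8S^2\times S^2$ which has a triangulation with $32=2\beta_2$ pentachora.

\textup{(b)} For every $k\ge1$ there is a triangulation of a closed simply connected $4$-manifold with $32k$ pentachora and $17k+2$ vertices. For $k\ge3$ it violates Conjecture~\ref{conj:v}.
\end{theorem}

In the other direction, we improve the bound $c(M)\ge(6\beta_2-4)/5$ of \cite{STv}.

\begin{theorem}\label{thm:lower}
Every closed simply connected PL $4$-manifold satisfies $c(M)\ge(6\beta_2(M)-5)/4$.
\end{theorem}

The connected sum construction of \cite[Section 3.2]{ST} gives $c(M\#N)\le c(M)+c(N)+8$. Hence $c(\#^lS^2\times S^2)/2l$ converges, and our results place the limit in $[\frac32,\frac{43}{22}]$. Combining this construction with Corollary~\ref{cor:main} and Burke's $54$-pentachoron K3 surface \cite{Bu} also extends the bound $2\beta_2+2$ to $(\#^kK3)\#(\#^lS^2\times S^2)$ for $l\ge198k+44$.

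We do not determine the limit above. Conjecture~\ref{conj:c} remains open for $\#^k\CP^2$, and we give no new triangulation of K3 itself.

Our construction builds on earlier ideas. Burke \cite{Bu} observed that small triangulations should have many vertices and few edges, and the triangulations of \cite{ST} are made of units joined along one-tetrahedron $3$-spheres. We also join units along a one-tetrahedron lens space, and keep track of when its two edges are identified. Violations of Conjecture~\ref{conj:v} were previously known for singular spaces \cite{STv}. None of our new verifications needs a computer.

\medskip

Section~\ref{sec:back} fixes notation and Section~\ref{sec:setup} develops the gluing tools. The triangulations are built in Section~\ref{sec:tri}, and their PL types are identified in Section~\ref{sec:PL}. Section~\ref{sec:lower} contains the lower bound.

\section{Background}\label{sec:back}

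\subsection{4-Manifolds}

We pass freely between PL and smooth $4$-manifolds, and refer to \cite{GS,RS} for handle theory and for the following facts. The intersection form of a closed simply connected smooth $4$-manifold determines its homeomorphism type (Freedman). If the form is even, then its signature is divisible by $16$ (Rokhlin) and it is indefinite or zero (Donaldson). An indefinite unimodular form is determined by its rank, signature and type. Finally, $\CP^2\#(S^2\times S^2)\cong\CP^2\#\CP^2\#\overline{\CP^2}$.

We also use that a closed simply connected $3$-manifold is a $3$-sphere (Perelman, see \cite{MT}), and that a PL $2$-sphere in $S^3$ bounds a ball on both sides (Alexander).

\subsection{Triangulations}

A triangulation consists of pentachora with vertices labelled $0,\dots,4$, some of whose tetrahedra are glued in pairs. We write $\Delta(abcd)=\Delta'(efgh)$ for the gluing $a\mapsto e,\dots,d\mapsto h$. The number of $i$-faces is $f_i$. A triangulation is \emph{valid} if no face is identified with itself by a non-identity map.

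In a closed valid triangulation the edge links are connected closed surfaces. Counting their faces, as in \cite{STv}, gives
\begin{equation}\label{eq:links}
\sum_{e}\chi(\operatorname{link}e)=3f_2-6f_3+10f_4=3f_2-5f_4.
\end{equation}
Thus all edge links are spheres if and only if $3f_2-5f_4=2f_1$. In that case
\begin{equation}\label{eq:chi}
\chi=f_0-\tfrac13f_1+\tfrac16f_4.
\end{equation}

We need two triangulations made from a single tetrahedron $v_0v_1v_2v_3$:
\[
\begin{array}{lll}
\cS:& v_0v_1v_2=v_1v_2v_3,& v_0v_1v_3=v_0v_2v_3;\\
\cL:& v_0v_1v_2=v_1v_2v_3,& v_2v_3v_0=v_3v_0v_1.
\end{array}
\]
They triangulate $S^3$ and $L(4,1)$ respectively \cite{JR}. Each has one vertex, two edges and two triangles. One edge of $\cS$ consists of $v_0v_3$ alone, and the triangle $v_0v_1v_2$ of $\cS$ is a dunce hat. The edges of $\cL$ are $v_0v_1=v_1v_2=v_2v_3=v_3v_0$ and $v_0v_2=v_1v_3$. The cone over $\cS$ is the one-pentachoron ball called $\mathrm{DSB}_2$ in \cite{ST}.

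For a $2$-cocycle $x$ and a pentachoron $\Delta$, put
\[\Pf_\Delta(x)=x(012)\,x(034)-x(013)\,x(024)+x(014)\,x(023).\]

\begin{lemma}\label{lem:pf}
An integral $2$-cocycle $x$ on a triangulated closed oriented $4$-manifold $M$ satisfies $\langle x^2,[M]\rangle\equiv\sum_\Delta\Pf_\Delta(x)\pmod 2$.
\end{lemma}

\begin{proof}
The class of $x$ is represented by its Whitney form \cite{Wh}. On $\Delta$ this is the constant form $2\sum_{1\le i<k\le4}x(0ik)\,dt_i\wedge dt_k$, in barycentric coordinates. Its square integrates to $\pm\frac{8}{24}\Pf_\Delta(x)$. Hence $3\langle x^2,[M]\rangle=\sum_\Delta\pm\Pf_\Delta(x)$.
\end{proof}

\section{Setup}\label{sec:setup}

\subsection{Pieces and Their Gluings}

\begin{definition}
Let $\cB$ be a connected triangulation in which every unglued tetrahedron, called a \emph{port}, has a vertex ordering $(v_0v_1v_2v_3)$ and a \emph{type}, $\cS$ or $\cL$. The \emph{closure} $\hat\cB$ is obtained by gluing to each port the cone over its type. The \emph{core} is the subcomplex of $\hat\cB$ formed by the pentachora of $\cB$. We call $\cB$ a \emph{piece} if
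\begin{itemize}
\item[(P1)] $\hat\cB$ is valid, and the link in $\hat\cB$ of every vertex of the core is a $3$-sphere;
\item[(P2)] the two triangles of each port are distinct in $\hat\cB$.
\end{itemize}
A port is \emph{split} if its two edges are also distinct in $\hat\cB$.
\end{definition}

If all ports of a piece have type $\cS$, then its closure is a closed PL manifold.

\begin{lemma}\label{lem:glue}
For $i=1,2$, let $p_i$ be a port of type $N$ of a piece $\cB_i$, and suppose that $p_1$ is split. Glue $p_1$ to $p_2$, respecting the orderings.
\begin{itemize}
\item[(a)] The result is a piece $\cB$. Its closure is PL-homeomorphic to the space obtained from $\hat\cB_1$ and $\hat\cB_2$ by deleting conical neighbourhoods of the two cone points and identifying the resulting boundaries. For $N=\cS$ this is a connected sum.
\item[(b)] No two faces of the core of $\cB_2$ become identified. The only faces of the core of $\cB_1$ that become identified with each other are the two edges of $p_1$, and this happens exactly when $p_2$ is not split.
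\end{itemize}
\end{lemma}

\begin{proof}
Let $D_i\subset\hat\cB_i$ be the union of all pentachora other than the cone on $p_i$. By (P2), the link of either triangle of $p_i$ is a circle meeting this cone in a single arc. By validity, the complementary arc identifies the same two faces of $p_i$ by the same map. So the identifications made by the cone are already forced by the gluings within $D_i$, and $\hat\cB$ is the pushout $D_1\cup_ND_2$.

The map $N\to D_1$ is injective because $p_1$ is split, and $N\to D_2$ is injective except possibly on the two edges. This gives (b), validity and (P2).

The cone on $p_1$ is embedded in $\hat\cB_1$, so it meets the link of the vertex of $N$ in a $3$-ball. By Alexander's theorem, the rest of this link is a ball too. Hence, near $N$, the space $D_1$ is a PL manifold with boundary $N$. Inserting a collar gives
\[D_1\cup_ND_2\;\cong\;\bigl(D_1\cup N\times I\bigr)\cup_N\bigl(N\times I\cup D_2\bigr).\]
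The two brackets are $\hat\cB_1$ and $\hat\cB_2$ with the tips of the cones removed. This proves the description in (a), and with it (P1).
\end{proof}

\subsection{Recognising Pieces}\label{sec:rec}

Suppose that $\cB$ has $m$ pentachora and $p$ ports, that $\hat\cB$ is valid, and that the core has $e$ edges and $t$ triangles. Then $\hat\cB$ has $f_4=m+p$, $f_2=t+2p$ and $f_1=e+p$. By \eqref{eq:links}, all edge links are spheres if and only if
\begin{equation}\label{eq:test}
3t=5m+p+2e.
\end{equation}
In that case the vertex links are closed $3$-manifolds, and (P1) holds once the links of the core vertices are simply connected.

The cones contribute only $3$-cells to these links. So their fundamental groups can be computed in the core, where a link has one vertex for each end of an edge and one edge for each \emph{corner} of a triangle. Choose a spanning tree of corners in each link, and call a corner \emph{trivial} if it is the identity in the edge-path group. Tree corners are trivial. We use two further rules.

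\begin{itemize}
\item[(R1)] The six corners at a vertex of a pentachoron are the edges of a tetrahedron in the link. If three trivial ones connect its four vertices, then all six are trivial.
\item[(R2)] In a port of type $\cS$, the corners of $\delta=v_0v_1v_2$ at $v_0$ and $v_2$ are trivial. Its corner at $v_1$ is trivial if and only if the corner of $\mu=v_0v_1v_3$ at $v_1$ is.
\end{itemize}

Write $\delta^0,\delta^1,\delta^2$ for the corners of an ordered triangle $\delta$ at its first, second and third vertex. Rule (R2) holds because the port gives the relations $\delta^0\mu^0=\mu^0$, $\mu^2\delta^2=\mu^2$ and $\delta^1\delta^0=\mu^1$ at $v_0$, $v_3$ and $v_1$.

\section{The Triangulations}\label{sec:tri}

\subsection{Four Pieces}

We define $\cK$, $\cW$, $\cU$ and $\cC$ by their gluings and ports. For each we also list the edges and triangles of the core. Ordered triples carrying the same Greek letter are identified in the order shown. Edges are oriented from the smaller to the larger label unless written otherwise.

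\paragraph{The piece $\cK$.} The pentachora are $A$ and $A'$, with gluings
\[A(0123)=A'(0123),\qquad A(1234)=A'(1234).\]
The ports $A(0124)$ and $A'(0234)$ have type $\cS$. The ports $A(0134)$, $A(0234)$, $A'(0124)$ and $A'(0134)$ have type $\cL$. There is a single edge $a$, which includes $A(40)$ and $A'(40)$. The triangles are
\[
\begin{array}{l|l}
A,A' & \delta_1{:}\,012,124\quad \delta_2{:}\,013,134\quad \delta_3{:}\,023,234\quad \kappa{:}\,123\\
A & \tau{:}\,401,402,340\\
A' & \tau'{:}\,401,240,340
\end{array}
\]

\paragraph{The piece $\cW$.} The pentachora are $X$, $Y$ and $Y'$, with gluings
\begin{gather*}
Y(0124)=X(0124),\quad Y(0123)=X(1234),\quad Y(0234)=Y'(2034),\\
Y'(0124)=X(2304),\quad Y'(0123)=X(3014).
\end{gather*}
The ports $Y(1234)$, $Y(0134)$, $Y'(1234)$ and $Y'(0134)$ have type $\cS$, and $X(0123)$ has type $\cL$. One edge is $b=Y(02)=X(02)=X(13)=Y'(20)$. All others, including $X(30)$, form one edge $a$. The triangles are
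\[
\begin{array}{l|l}
Y & \delta{:}\,123,234\quad \delta'{:}\,014,034\quad \gamma{:}\,124,134,013\quad \nu{:}\,012\quad \xi{:}\,023\quad \eta{:}\,024\\
Y' & \delta'{:}\,123,234\quad \delta{:}\,014,034\quad \gamma'{:}\,124,134,013\quad \nu'{:}\,012\quad \xi{:}\,203\quad \eta{:}\,204\\
X & \delta{:}\,234\quad \delta'{:}\,014\quad \gamma{:}\,124\quad \gamma'{:}\,304\quad \nu{:}\,012,123\quad \nu'{:}\,230,301\\
 & \xi{:}\,134\quad \eta{:}\,024
\end{array}
\]
The port of type $\cL$ is split.

\paragraph{The piece $\cU$.} The pentachora are $J$, $J'$, $Z$, $V$ and $H$, with gluings
\begin{gather*}
J(0124)=J(0134),\quad J'(0124)=J'(0134),\quad J(0123)=J'(1023),\\
J(0234)=Z(0123),\quad J'(0234)=Z(1234),\\
V(0124)=Z(0243),\quad V(1234)=Z(0241),\\
H(0124)=V(2304),\quad H(0123)=V(3014),\quad H(0234)=Z(4013).
\end{gather*}
The ports $J(1234)$, $J'(1234)$ and $H(1234)$ have type $\cS$. The ports $V(0123)$ and $H(0134)$ have type $\cL$. Five of the edges are
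\begin{gather*}
b_1=J(14),\qquad b_2=J'(14),\qquad b_3=Z(04)=V(02)=V(13)=H(20),\\
b_4=J'(04)=Z(14)=V(43)=H(41)=H(30),\qquad c=J(01)=J'(10).
\end{gather*}
All others, including $V(30)$, $V(42)$ and $H(40)$, form one edge $a$. The triangles are
\[
\begin{array}{l|l}
J & \alpha{:}\,123,234\quad \beta{:}\,023\quad \tau{:}\,024,034\quad \mu{:}\,124,134\quad \omega{:}\,012,013\quad \varphi{:}\,014\\
J' & \beta{:}\,123,234\quad \alpha{:}\,023\quad \tau'{:}\,024,034\quad \mu'{:}\,124,134\quad \omega{:}\,102,103\quad \varphi'{:}\,014\\
Z & \alpha{:}\,123\quad \beta{:}\,012,234\quad \tau{:}\,013,023\quad \tau'{:}\,124,134\quad \nu{:}\,024\\
 & \xi{:}\,014\quad \eta{:}\,034\\
V & \beta{:}\,142\quad \tau{:}\,014\quad \tau'{:}\,423\quad \nu{:}\,012,123\quad \nu'{:}\,230,301\quad \gamma{:}\,304\\
 & \xi{:}\,143\quad \eta{:}\,042\\
H & \tau{:}\,123,234\quad \tau'{:}\,340,401\quad \nu'{:}\,012\quad \gamma{:}\,124,134,013\quad \xi{:}\,230\quad \eta{:}\,240
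\end{array}
\]
The ports $J(1234)$, $J'(1234)$, $V(0123)$ and $H(0134)$ are split, with edges $\{a,b_1\}$, $\{a,b_2\}$, $\{a,b_3\}$ and $\{a,b_4\}$ respectively.

\paragraph{The piece $\cC$.} The pentachora are $G$ and $G'$, with gluings
\begin{gather*}
G(0124)=G(0134),\quad G'(0124)=G'(0134),\\
G(0123)=G'(0123),\quad G(0234)=G'(0234).
\end{gather*}
The ports $G(1234)$ and $G'(1234)$ have type $\cS$. The edges are $b_1=G(14)$, $b_2=G'(14)$, the three edges $01$, $02=03$ and $04$ common to $G$ and $G'$, and one further edge $a$. The triangles are
\[
\begin{array}{l|l}
G,G' & \alpha{:}\,123,234\quad \beta{:}\,023\quad \tau{:}\,024,034\quad \omega{:}\,012,013\\
G & \mu{:}\,124,134\quad \varphi{:}\,014\\
G' & \mu'{:}\,124,134\quad \varphi'{:}\,014
\end{array}
\]
The ports are split, with edges $\{a,b_1\}$ and $\{a,b_2\}$. The core of $\cC$ has two vertices, and each of the other three cores has one.

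\begin{lemma}
$\cK$, $\cW$, $\cU$ and $\cC$ are pieces.
\end{lemma}

\begin{proof}
The lists are obtained by following each face through the gluings and the port identifications. Every such identification takes listed triples to listed triples with the same letter, and preserves the edge orientations. So the closures are valid, and (P2) can be read off. The values of $(m,p,e,t)$ are
\[\cK:(2,6,1,6),\quad\cW:(3,5,2,8),\quad\cU:(5,5,6,14),\quad\cC:(2,2,6,8),\]
and all four satisfy \eqref{eq:test}.

It remains to show that all corners are trivial. Take the spanning trees
\[
\begin{array}{l|l}
\cK & \delta_1^1\\
\cW & \delta^1,\ \nu^0,\ \nu^2\\
\cU & \alpha^1,\ \mu^0,\ \mu^2,\ \mu'^0,\ \mu'^2,\ \nu^0,\ \nu^2,\ \tau'^0,\ \tau'^2,\ \omega^0,\ \omega^1\\
\cC & \omega^0,\ \tau^0\ \text{ at the vertex }0;\quad \alpha^1,\ \mu^0,\ \mu^2,\ \mu'^0,\ \mu'^2,\ \omega^1,\ \beta^1,\ \tau^2.
\end{array}
\]
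By (R2), the first and last corners are trivial for $\delta_1,\delta_3$ in $\cK$, for $\alpha,\beta,\tau$ in $\cU$, and for $\alpha$ in $\cC$. Applying (R2) to the four ports of type $\cS$ in $\cW$ shows that all corners of $\delta,\gamma,\delta',\gamma'$ are trivial.

Now apply (R1) in the order below. Each entry gives a vertex of the pentachoron, followed by three triangles, as unordered triples, whose corners at that vertex are already known to be trivial.
{\small
\[
\begin{array}{l|lll}
A & 2\,(012,124,234) & 0\,(012,023,034) & 4\,(124,234,034)\\
 & 1\,(012,124,134) & 3\,(023,234,013)\\
A' & \multicolumn{3}{l}{\text{as for $A$, in the order }1,2,3,0,4}\\ \hline
Y & 0\,(013,014,012) & 1\,(013,014,123) & 2\,(123,124,012)\\
 & 3\,(013,034,123) & 4\,(014,124,134)\\
Y' & \multicolumn{3}{l}{\text{as for $Y$, with $023$ in place of $012$}}\\ \hline
J\text{, then }J' & 3\,(123,234,023) & 2\,(123,234,024) & 0\,(023,024,012)\\
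 & 1\,(123,124,012) & 4\,(234,024,124)\\
Z & 0\,(012,013,024) & 1\,(012,013,124) & 2\,(012,123,124)\\
 & 3\,(013,123,134) & 4\,(124,134,024)\\
H & 0\,(014,034,023) & 1\,(123,014,124) & 2\,(123,234,023)\\
 & 3\,(123,234,034) & 4\,(234,034,014)\\ \hline
G\text{, then }G' & 0\,(012,013,024) & 1\,(123,124,012) & 2\,(123,234,023)\\
 & 3\,(123,234,034) & 4\,(234,124,024)
\end{array}
\]}
Every triangle occurs in one of these pentachora, so all corners are trivial.
\end{proof}

\subsection{Assembling the Pieces}

The following count motivates the construction. Conjecture~\ref{conj:c} says that $\chi-f_4/2\le1$. By \eqref{eq:chi}, this quantity equals $2$, $1$ and $-1$ on the closures of $\cK$, $\cW$ and $\cU$, and each gluing subtracts $1$. So attaching $\cK$ gains $1$, attaching $\cW$ changes nothing, and attaching $\cU$ loses $2$. No port of $\cK$ is split, so every $\cK$ must be attached to a split port. The point is that one copy of $\cU$ can accept three new copies of $\cK$.

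Let $\cB_0$ be a copy of $\cK$ with a copy of $\cW$ glued to each of its four ports of type $\cL$. Call its port $A'(0234)$ \emph{distinguished}. Obtain $\cB_{j+1}$ from $\cB_j$ as follows.
\begin{enumerate}
\item Glue the port $J(1234)$ of a new copy of $\cU$ to the distinguished port.
\item Attach three new copies of $\cK$ to this $\cU$: one by $A(0124)=J'(1234)$, one by $A(0134)=V(0123)$, and one by $A(0134)=H(0134)$.
\item Glue a copy of $\cW$ to each of the $4+3+3=10$ remaining ports of type $\cL$.
\end{enumerate}
The new distinguished port is $A'(0234)$ in the first of the three new copies of $\cK$.

\begin{lemma}\label{lem:count}
$\cB_j$ is a piece whose ports all have type $\cS$. Its closure $\cT_j$ triangulates a closed PL $4$-manifold $M_j$, and
\[f_4=86j+32,\qquad f_0=45j+19,\qquad f_1=46j+19,\qquad\chi=44j+18.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glue}(b), the four gluings in Steps 1 and 2 identify $b_1,\dots,b_4$ with $a$, one at a time. So each port of $\cU$ is still split when it is used. The port of type $\cL$ of a new copy of $\cW$ is split as well. Hence Lemma~\ref{lem:glue} applies throughout.

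The core of $\cB_j$ has one vertex and the edges $a,c_1,\dots,c_j$, where $c_i$ is the edge $c$ of the $i$th copy of $\cU$. The piece $\cB_0$ has $14$ pentachora and $18$ ports. Each round adds $5+6+30=41$ pentachora and $-1+1+5+40=45$ ports. Every port contributes one pentachoron, one vertex and one edge to the closure. Equation~\eqref{eq:chi} now gives $\chi$.
\end{proof}

\section{Identifying the PL Types}\label{sec:PL}

\begin{theorem}\label{thm:type}
$M_j$ is simply connected, its intersection form is even of rank $44j+16$, and $M_j\#\overline{M_j}$ is PL-homeomorphic to $\#^{44j+16}S^2\times S^2$.
\end{theorem}

We first find a handle decomposition, and then determine the type of the form.

\begin{lemma}\label{lem:handles}
The complement $M_j^\circ$ of an open ball in $M_j$ has a handle decomposition with one $0$-handle, $1$-handles $a,c_1,\dots,c_j$, some $2$-handles, and no other handles. For each $1$-handle there is a $2$-handle whose attaching circle is homotopic, in the $1$-handlebody, to the corresponding generator.
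\end{lemma}

\begin{proof}
Start from the handle decomposition with one $k$-handle for each $k$-face of $\cT_j$. The handles of the faces containing a given cone point form a ball. Regard this ball as a single $4$-handle, and cancel it against the $3$-handle of its port.

The glued ports, together with the tetrahedra in the middle column below, form a spanning tree of the dual graph of $\cB_j$. They cancel all but one of the remaining $4$-handles. The last column lists the tetrahedra that are left.
{\small
\[
\begin{array}{l|l|l}
\cK & A(0123) & A(1234)\,[\kappa]\\ \hline
\cW & Y(0124),\ Y'(0124) & Y(0123)\,[\gamma],\ Y'(0123)\,[\gamma'],\ Y(0234)\,[\eta]\\ \hline
\cU & J(0123),\ J(0234), & J(0124)\,[\varphi],\ J'(0124)\,[\varphi'],\ J'(0234)\,[\alpha],\\
 & V(0124),\ H(0124) & V(1234)\,[\nu],\ H(0123)\,[\nu'],\ H(0234)\,[\eta]
\end{array}
\]}
Each bracketed triangle occurs exactly once among the faces of the remaining tetrahedra of its piece, namely in the tetrahedron shown.

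For $\cK$ and $\cW$, the bracketed triangles lie in no port glued to another piece. They are therefore free faces, and we cancel these pairs first. Next, no triangle belongs to two copies of $\cU$. Indeed, each $\cW$ meets only one other piece, and when a copy of $\cK$ meets two copies of $\cU$, it does so in the ports $A(0124)$ and $A'(0234)$, which share no triangle. So the pairs in $\cU$ cancel as well, and no $3$-handles remain.

The triangle $\delta_1$ of the first $\cK$ and the triangle $\omega$ of each $\cU$ have not been cancelled. Their boundaries read $a\,a\,a^{-1}$ and $c_i\,a\,a^{-1}$.
\end{proof}

In particular $M_j$ is simply connected, so $\beta_2(M_j)=44j+16$ by Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:even}
The intersection form of $M_j$ is even.
\end{lemma}

\begin{proof}
For a $2$-cocycle modulo $2$ on the core of a piece $\cB$, denote its value on a triangle by the name of that triangle. Put
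\[q_\cB=\sum_{\Delta\in\cB}\Pf_\Delta\;+\sum_{\text{ports}}(\text{product of the two triangles of the port})\ \in\mathbb Z_2.\]
When two ports are glued, their terms cancel. So $q$ is additive under gluing.

Consider the cone on a port of type $\cS$, with its apex $u$ labelled $0$. Let a cocycle take the values $s$ on $uv_0v_1$ and $s'$ on $uv_0v_3$. Then $\Pf=s^2-s^2+ss'$, and the two triangles of the port have values $s$ and $s'$ modulo $2$. By Lemma~\ref{lem:pf}, $q_{\cB_j}$ therefore computes squares in $H^2(M_j;\mathbb Z)$ modulo $2$. It suffices to show that $q$ vanishes for $\cK$, $\cW$ and $\cU$. Below we group each pentachoron with its ports.

For $\cK$ we have $\Pf_A=\tau(\delta_1+\delta_2+\delta_3)$, which is also the sum of the three port terms of $A$. The same holds for $A'$.

For $\cW$ the cocycle conditions give
\[\eta=\gamma+\delta'+\nu=\gamma'+\delta+\nu',\qquad \xi=\gamma+\delta+\nu=\gamma'+\delta'+\nu'.\]
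The contributions are
\begin{align*}
Y:&\quad \nu\delta'+\gamma\eta+\delta'\xi+\gamma(\delta+\delta')=\gamma(\gamma'+\nu')+\delta\delta',\\
Y':&\quad \nu'\delta+\gamma'\eta+\delta\xi+\gamma'(\delta+\delta')=\gamma'(\gamma+\nu)+\delta\delta',\\
X:&\quad \nu\gamma'+\nu'\eta+\delta'\nu'+\nu\nu'=\nu\gamma'+\nu'\gamma,
\end{align*}
and they sum to zero.

For $\cU$ the cocycle conditions give $\alpha=\beta$, $\varphi=\mu+\tau+\omega$, $\varphi'=\mu'+\tau'+\omega$, and
\[\xi=\beta+\nu+\tau',\qquad\eta=\beta+\nu+\tau,\qquad\nu'=\tau+\xi+\gamma.\]
The contributions are
\begin{align*}
J,J':&\quad \varphi\beta+\alpha\mu+\varphi'\alpha+\beta\mu'=\beta(\tau+\tau'),\\
Z:&\quad \beta\eta+\tau\nu+\xi\tau=\beta(\beta+\nu)+\tau\tau',\\
V:&\quad \nu\gamma+\nu'\eta+\tau\nu'+\nu\nu'=\nu\gamma+\nu'\beta,\\
H:&\quad \nu'\tau'+\gamma\eta+\tau'\xi+\gamma(\tau+\tau')=\tau\tau'+\gamma(\beta+\nu).
\end{align*}
Their sum is $\beta(\tau+\tau'+\beta+\nu+\nu'+\gamma)=\beta(\tau+\xi+\gamma+\nu')=0$.
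\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Only the last assertion remains, and we use the classical argument of Andrews and Curtis \cite{AC}. The $5$-manifold $M_j^\circ\times I$ has boundary $M_j\#\overline{M_j}$, and has handles as in Lemma~\ref{lem:handles}. Its $2$-handles are attached along circles in a $4$-manifold, where homotopic links are isotopic. Hence all $1$-handles cancel, and the other $2$-handles are attached along a trivial link in $S^4$. So $M_j\#\overline{M_j}$ is a connected sum of $\beta_2(M_j)$ bundles with base and fibre $S^2$. These are all trivial by Lemma~\ref{lem:even}.
\end{proof}

The fourth piece serves to form connected sums.

\begin{lemma}\label{lem:C}
The closure of $\cC$ is PL-homeomorphic to $S^4$.
\end{lemma}

\begin{proof}
The closure consists of a regular neighbourhood of the two ports and three $4$-handles, around the two cone points and the vertex $0$. Cancel each port against its cone. Then cancel $\mu$ and $\mu'$ against their free edges $b_1$ and $b_2$. What remains is one $4$-handle and a regular neighbourhood of the dunce hat $\alpha$.

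This dunce hat lies in a split port, which is an embedded and bicollared $3$-sphere. Its regular neighbourhood in that sphere is contractible, hence a $3$-ball. So its regular neighbourhood in $\hat\cC$ is a $4$-ball, and $\hat\cC$ is the union of two PL balls along their boundaries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Glue two copies of $\cB_j$, by their distinguished ports, to the two ports of $\cC$. Lemma~\ref{lem:glue} applies, because the second port of $\cC$ stays split after the first gluing. By Lemma~\ref{lem:C}, the closure is a connected sum of two copies of $M_j$. They are exchanged by the reflection which swaps $G$ and $G'$, so the sum is $M_j\#\overline{M_j}\cong\#^{44j+16}S^2\times S^2$. Two cones have been replaced by $G$ and $G'$, so the number of pentachora is
\[2(86j+32)=2(88j+32)-4j.\]
This proves the theorem for $M'=S^4$.

Otherwise, by \cite[Lemma 3.1 and Theorem 5.1]{ST}, $M'$ has a triangulation $\mathcal P(k)$, $\mathcal A(k)$, $\mathcal E(k)$ or $\mathcal D(k,l)$ with $2\beta_2(M')+2$ pentachora. Its last pentachoron is a cone over $\cS$. The edge $v_0v_3$ of this $\cS$ is labelled $12$ in $\mathcal P(k)$ and $02$ in the other families. The gluing tables in \cite[Section 4]{ST} show that it is identified only with the following edges:
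\begin{itemize}
\item in $\mathcal P(k)$, the edge $12$ of pentachoron $2k$;
\item in $\mathcal A(k)$ and $\mathcal E(k)$, edges labelled $02$;
\item in $\mathcal D(k,l)$, edges labelled $02$ and the edge $12$ of pentachoron $2k$.
\end{itemize}
So the two edges of this $\cS$ are distinct. So are its two triangles, since only one contains $v_0v_3$. Deleting the last pentachoron thus leaves a piece with a split port.

Glue this port to any remaining port of the piece built above. This adds $2\beta_2(M')$ pentachora to the closure, and takes the connected sum with $M'$. Orientations do not matter, because $\#^{44j+16}S^2\times S^2$ has an orientation-reversing diffeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put $r=\min(b^+,b^-)$. For $r\le16$, use the bound $2\beta_2+2$. For $r\ge17$, the relation $\CP^2\#(S^2\times S^2)\cong\CP^2\#\CP^2\#\overline{\CP^2}$ and its mirror image show that $M$ is the sum of $\#^{r-1}S^2\times S^2$ and a standard sum. Apply Theorem~\ref{thm:main} with $j=\lfloor(r-17)/44\rfloor\ge(r-60)/44$.
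\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
(a) The triangulation $\cT_0$ has $32$ pentachora, and the form of $M_0$ is even of rank $16$. By the theorems of Rokhlin and Donaldson its signature is zero. Freedman's theorem gives the homeomorphism type.

(b) Join $k$ copies of $\cB_0$ in a chain, using $k-1$ copies of $\cC$. The closure is a connected sum of $k$ copies of $M_0$, with some orientations, and has $32k$ pentachora. It has $18k-2(k-1)$ cone points and $1+(k-1)$ vertices in the core, for a total of $17k+2$.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

Following \cite{STv}, we bound the number of vertices by building a triangulation in an order adapted to its dual graph.

\begin{lemma}\label{lem:vert}
Every triangulation $\cT$ of a closed connected $4$-manifold satisfies $4f_0\le3f_4+17$.
\end{lemma}

\begin{proof}
Delete the loops of the dual graph and choose a root $r$. Each block $B$ is a bridge or is $2$-connected, where parallel arcs on two nodes count as $2$-connected. We say that $B$ lies \emph{below} its node $p(B)$ nearest to $r$. Every node $x\ne r$ lies in exactly one block $B(x)$ that is not below $x$. Let $d(x)$ be its degree in $B(x)$.

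By \cite{LEC}, the nodes of each block $B$ can be numbered with $p(B)$ first and a neighbour of $p(B)$ last, so that every other node has an earlier and a later neighbour. Order all nodes in two ways. Start with $r$, work outwards block by block, and list the nodes of $B-p(B)$ increasingly in the first order and decreasingly in the second. In both orders, every $x\neq r$ has an arc to an earlier node. Each arc of $B(x)$ at $x$ leads to an earlier node in at least one order.

Let $w(x)$ be the number of vertices of $\cT$ that first appear in the pentachoron $x$, summed over the two orders. Then $\sum_x w(x)=2f_0$. A pentachoron with one arc to earlier nodes has at most one new vertex, and one with two such arcs has none. So for $x\ne r$ we have $w(x)\le2$, and $w(x)\le1$ if $d(x)\ge3$.

Suppose that a bridge, dual to a tetrahedron $t$, lies below $x$. The corners of $t$ at a given vertex of $\cT$ form an edge cut in the $4$-regular dual graph of the vertex link, so their number is even. Thus every vertex of $t$ is identified with another vertex of $t$. For $x\ne r$, the only vertex of $x$ that could be new lies in $t$, and so $w(x)=0$. For $x=r$ we get $w(r)\le6$.

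Now redistribute the weights by two rules.
\begin{enumerate}
\item The lower end of each bridge sends $\frac12$ to its upper end.
\item Suppose that $d(x)=2$ and no bridge lies below $x$. The other three tetrahedra of $x$ must then give arcs of a single block below $x$. This block has a second node of odd degree, which is at least $3$. The node $x$ sends $\frac12$ to it.
\end{enumerate}
If $d(x)=1$, the final weight of $x$ is at most $2-\frac12$, as at most four bridges lie below it. If $d(x)=2$, it is at most $3\cdot\frac12$ or $2-\frac12$. If $d(x)\ge3$, it is at most $1$ after the first rule, and the second rule adds at most $\frac12$. The root ends with weight at most $10$. Hence $2f_0\le10+\frac32(f_4-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The $1$-skeleton of a triangulation of $M$ is connected and contains a cycle, so $f_1\ge f_0$. By \eqref{eq:chi} and Lemma~\ref{lem:vert},
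\[6\beta_2(M)+12=6f_0-2f_1+f_4\le4f_0+f_4\le4f_4+17.\qedhere\]
\end{proof}

\end{document}
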